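\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}

\title{\bf The sharp modulus of continuity of the Hessian\\ at degenerate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\XX}{\mathcal X}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a uniformly elliptic equation $F(X,D^2u)=0$ has H\"older coefficients and that the frozen equation has $C^{2,\alpha}$ estimates. Teixeira proved that, at points where $D^2u$ vanishes, $u$ is $C^{2,\beta}$ for all $\beta<\alpha$. We settle the endpoint $\beta=\alpha$. In the plane it is always attained. In any dimension it is attained up to a power of a logarithm. In every dimension $d\ge3$ we construct Bellman operators, with $\alpha$ close to $1$, for which this loss does occur. We also obtain sharp moduli for Dini coefficients and for sources that vanish at the critical rate.
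\end{abstract}

\section{Introduction}

Schauder theory transfers the H\"older continuity of the data of an elliptic equation to the Hessian of its solutions. In Caffarelli's version of the theory \cite{C1,CC}, for
\begin{equation}\label{eq}
F(X,D^2u)=f(X)\quad\text{in }B_1\subset\R^d,
\end{equation}
one more exponent enters: the exponent $\alpha$ for which the frozen equation has $C^{2,\alpha}$ estimates. It can be smaller than $1$ even for Bellman operators \cite{FR}.

Teixeira \cite{T} discovered that the exponent of the coefficients plays no role on the set $\mathscr H(u)$ of points where $D^2u=0$. If the source vanishes to order $\gamma$ at such a point, then $u$ is $C^{2,\beta}$ there for every $\beta<\alpha$ with $\beta\le\gamma$. For related pointwise estimates see \cite{LWZ,NSST}, and for a boundary version see \cite{Obl}.

This leaves open whether $u$ is exactly as regular on $\mathscr H(u)$ as the solutions of the frozen equation. For linear equations with H\"older coefficients it is, by the expansions of Bers \cite{B}. We show that for nonlinear equations the answer depends on the dimension, and we find the modulus that replaces $r^\alpha$ when the answer is negative.

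Throughout, $F$ and $f$ are continuous, $F(X,0)=0$, $F_0:=F(0,\cdot)$, and solutions are bounded viscosity solutions. We write $0\in\mathscr H(u)$ if $u-\ell=o(|X|^2)$ for an affine function $\ell$. We assume
\begin{equation}\tag{H0}\label{H0}
\lambda\|P\|\le F(X,M+P)-F(X,M)\le\Lambda\|P\|\qquad\text{for all }P\ge0,
\end{equation}
and, for some $0<\alpha\le1$ (the exponent $\alpha_F$ of \cite{T}),
\begin{equation}\tag{H1}\label{H1}
F_0(D^2h)=0\text{ in }B_1\quad\Longrightarrow\quad\|h\|_{C^{2,\alpha}(B_{1/2})}\le\Theta\|h\|_{L^\infty(B_1)}.
\end{equation}
We say that (H1$'$) holds if the same estimate is true for $h-Q$, for every quadratic polynomial $Q$ with $F_0(D^2Q)=0$. This is the form used in \cite[Chapter 8]{CC}. Set
\[
\|g\|_r:=\Big(\frac1{|B_r|}\int_{B_r}|g|^d\Big)^{1/d},\qquad [f]_\gamma:=\sup_{r\le1}r^{-\gamma}\|f\|_r\quad(\gamma>0).
\]
A \emph{Dini modulus} is a concave increasing function $\omega$ on $[0,1]$ with $\omega(0)=0$, $\omega(1)=1$ and $\int_0^1\omega(s)\,ds/s<\infty$. The condition on the coefficients is
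\begin{equation}\tag{H2}\label{H2}
\|\beta_F\|_r\le C_1\omega(r),\qquad\text{where}\quad\beta_F(X):=\sup_{M\ne0}\frac{|F(X,M)-F_0(M)|}{\|M\|}.
\end{equation}
In \cite{T} the denominator is written $1+\|M\|$. The rescaling there requires the form above, as one sees from $F=\tr M-|X|^{\bar\epsilon}$ and $u=c|X|^{2+\bar\epsilon}$. The loss at the endpoint is measured by
\[
J_\omega(r):=\int_r^1\frac{ds}{s\log(e/\omega(s))}.
\]

\begin{theorem}\label{upper}
Assume \eqref{H0}, \eqref{H1} and \eqref{H2} with $\omega(r)=r^{\bar\epsilon}$, $0<\bar\epsilon\le1$. Alternatively, assume \eqref{H0}, {\rm(H1$'$)} and \eqref{H2} with any Dini modulus. Let $u$ solve \eqref{eq}, with $0\in\mathscr H(u)$, and put $K=\|u\|_{L^\infty(B_1)}+[f]_\gamma$. Then for $0<r\le1$,
\[
\sup_{B_r}|u-\ell|\le CK\begin{cases}
r^{2+\gamma}&\text{if }\gamma<\alpha,\\
r^{2+\alpha}\exp\big(AJ_\omega(r)+A\sqrt{\log(1/r)}\big)&\text{if }\gamma=\alpha,\\
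r^{2+\alpha}\exp\big(AJ_\omega(r)\big)&\text{if }\gamma>\alpha.
\end{cases}
\]
Here $A$ depends only on $d,\lambda,\Lambda,\Theta,\alpha,\gamma$, and $C$ depends also on $C_1$ and $\omega$.
\end{theorem}

Since $J_\omega(r)=o(\log(1/r))$, this contains the theorem of \cite{T}. For H\"older coefficients the last bound is $r^{2+\alpha}(1+\bar\epsilon\log(1/r))^{A/\bar\epsilon}$. In the plane the logarithm can be removed, with no further assumption on $F$.

\begin{theorem}\label{plane}
Let $d=2$, $\omega(r)=r^{\bar\epsilon}$ and $\gamma>\alpha$ in Theorem \ref{upper}. Then
\[
|u(X)-\ell(X)|\le CK|X|^{2+\alpha}\quad\text{in }B_1.
\]
\end{theorem}

In all higher dimensions, Theorem \ref{upper} is sharp up to the value of $A$.

\begin{theorem}\label{sharp}
For each $d\ge3$ there is $\alpha_d<1$ with the following property. For every $\alpha\in(\alpha_d,1)$ there are $c>0$ and a convex, positively $1$-homogeneous operator $F_0$, satisfying \eqref{H0} and {\rm(H1$'$)} with exponent $\alpha$, for which the statements below hold. In each of them $u\in C^2(B_1)$ vanishes at $0$ together with $\nabla u$ and $D^2u$, and the lower bound holds for all $r\in(0,1)$.
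\begin{enumerate}
\item[(a)] Let $\omega$ be a Dini modulus with $\omega(r)/r^{2(1-\alpha)}$ nonincreasing. There are a matrix field $\mathsf B$ with $\mathsf B(0)=0$ and modulus of continuity $C\omega$, such that $F(X,M)=F_0(M)-\tr(\mathsf B(X)M)$ is uniformly elliptic, and a solution of $F(X,D^2u)=0$ with
\[
\sup_{B_r}|u|\ge c\,r^{2+\alpha}\exp\big(cJ_\omega(r)\big).
\]
\item[(b)] There is $u$ with $|F_0(D^2u)|\le C|X|$ and $\sup_{B_r}|u|\ge c\,r^{2+\alpha}(\log(1/r))^c$.
\item[(c)] There is $u$ with $|F_0(D^2u)|\le C|X|^\alpha$ and $\sup_{B_r}|u|\ge c\,r^{2+\alpha}\exp\big(c\sqrt{\log(1/r)}\big)$.
\end{enumerate}
\end{theorem}

Thus even the order $1/\bar\epsilon$ of the power of the logarithm is correct. Part (b) shows that Caffarelli's pointwise Schauder estimate fails at the endpoint already for constant coefficients. The examples require $\alpha<1$ to be close to $1$, and in (a) they require $\bar\epsilon\le2(1-\alpha)$. We do not know whether, for $d\ge3$, a loss also occurs for the other values of $\alpha$ or for smooth coefficients.

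The closest work on endpoints is by Sobral and Teixeira \cite{ST}. For $F(D^2u)=f\in L^p$ they obtain gradient moduli $r^{\alpha_H}(\log(1/r))^m$ and $r^{\alpha_H}\exp(A\sqrt{\log(1/r)})$ at the universal $C^{1,\alpha_H}$ exponent. They leave the sharpness of the logarithm undecided. The choice of scales in Section \ref{iteration} follows their idea. Theorem \ref{sharp} answers the second order counterpart of their question, though not the question for $\alpha_H$ itself.

Theorems \ref{plane} and \ref{sharp} need different tools. The first rests on the classical hodograph transform and on linear families of quasiconformal maps \cite{AIM,AJ}. For the second we reduce an equation close to Laplace's to a flow on harmonic cubics, and we design that flow. Such reductions go back to Kirchg\"assner \cite{Ki}. Projections of the Hessian were tracked across scales in \cite{ASW}, and prescribing a reduced flow is in the spirit of Pol\'a\v cik \cite{Po}.

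\section{Proof of Theorem \ref{upper}}

The function $u(rX)/(ar^2)$ solves \eqref{eq} with operator $a^{-1}F(rX,aM)$ and source $a^{-1}f(rX)$. This preserves \eqref{H0}, \eqref{H1} and (H1$'$), and replaces $\beta_F$ by $\beta_F(r\,\cdot)$. We may therefore take $K=1$. In this section $C_0\ge1$ and the exponents $\nu_0,\nu_1,\nu\in(0,1)$ depend only on $d,\lambda,\Lambda,\Theta,\alpha$. The \emph{replacement} of $u$ in a ball is the solution of $F_0(D^2h)=0$ that equals $u$ on its boundary. Taylor polynomials are of second order and centered at $0$.

\subsection{Quantitative approximations}

The first lemma is a variant of \cite[Lemma 7.9]{CC}.

\begin{lemma}\label{approx}
Let $Q=0$ or, under {\rm(H1$'$)}, let $Q$ be any quadratic polynomial with $F_0(D^2Q)=0$. Let $e=\|u-Q\|_{L^\infty(B_1)}$ and let $h$ be the replacement of $u$ in $B_{1/2}$. Then $\|h-Q\|_{C^{2,\alpha}(B_{1/4})}\le C_0e$ and
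\[
\|u-h\|_{L^\infty(B_{1/2})}\le C_0\big(\|\beta_F\|_1^{\nu_0}e+\|\beta_F\|_1\|D^2Q\|+\|f\|_1\big).
\]
\end{lemma}

\begin{proof}
The maximum principle gives $|h-Q|\le e$. This implies the first estimate, and also $\|D^2h\|\le\|D^2Q\|+C_0et^{-2}$ in $B_{1/2-t}$. Put $\tilde e=e+\|\beta_F\|_1\|D^2Q\|+\|f\|_1$. The interior H\"older estimate for $u-Q$ and the global one for $h-Q$ \cite[Chapter 4]{CC} give $|u-h|\le C_0\tilde e\,t^{3\nu_0}$ in $B_{1/2}\setminus B_{1/2-t}$, for some $\nu_0\le1/3$. In $B_{1/2-t}$ the function $u-h$ satisfies the Pucci inequalities with a right-hand side bounded by $|f|+\beta_F\|D^2h\|$. Apply the ABP estimate with $t$ a small multiple of $\|\beta_F\|_1^{1/3}$. This is allowed because $\beta_F$ is bounded by \eqref{H0}. If $\|\beta_F\|_1=0$, let $t\to0$.
\end{proof}

\begin{lemma}\label{chain}
Suppose that $u=o(|X|^2)$ and that, for some $\sigma\ge0$ and $a,\eps,\kappa>0$,
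\[
|u|\le a|X|^{2+\sigma},\qquad\|\beta_F\|_r\le\eps r^\kappa,\qquad\|f\|_r\le a\eps r^{\sigma+\kappa}\qquad(r\le1).
\]
Let $r_j=2^{-j}$, let $h_j$ be the replacement of $u$ in $B_{r_j/2}$, and let $T_j$ be its Taylor polynomial. Then
\[
r_j^{-2}\sup_{B_{r_j/2}}\big(|u-h_j|+|T_j|\big)+\sup_{B_{r_j/8}}\|D^2h_j-D^2h_{j+1}\|\le C_\kappa\,a\,r_j^\sigma(\eps r_j^\kappa)^{\nu_1}.
\]
\end{lemma}

\begin{proof}
Lemma \ref{approx} with $Q=0$ bounds $u-h_j$. It also bounds $h_j-h_{j+1}$ both in $L^\infty$ and in $C^{2,\alpha}$ on $B_{r_j/8}$. By interpolation, $r_j^{i-2}|D^i(h_j-h_{j+1})|$ obeys the stated bound there for $i=0,1,2$. Since $u=o(|X|^2)$, Lemma \ref{approx} gives $D^ih_j(0)\to0$. Summing the differences at $0$ bounds $T_j$.
\end{proof}

\subsection{A decay estimate between two arbitrary scales}

Let $m(r):=\sup_{0<|X|\le r}|u-\ell|/|X|^2$.

\begin{lemma}\label{key}
There is $\eps_*>0$ such that, if $a\ge m(r)$ and $\eps:=\omega(r)+r^\gamma/a\le\eps_*$, then
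\[
m(\theta r)\le C_0\,a\,(\theta^\alpha+\theta^{-2}\eps^\nu)\qquad\text{for all }0<\theta\le1.
\]
\end{lemma}

\begin{proof}
Subtract $\ell$ and rescale, so that $|u|\le|X|^2$, $\|\beta_F\|_\rho\le C_1\omega(r\rho)$ and $\|f\|_\rho\le\eps\rho^\gamma$. The hypotheses persist when $r$ decreases. So it suffices to prove $|u|\le C_0(\theta^{2+\alpha}+\eps^\nu)$ in $B_\theta$ for $\theta\le1/4$. Let $T$ be the Taylor polynomial of the replacement in $B_{1/2}$. By Lemma \ref{approx},
\[
|u-T|\le C_0\theta^{2+\alpha}+C\eps^{\nu_0}\quad\text{in }B_\theta.
\]
Write $|T|$ for the sum of the moduli of the coefficients of $T$. We need only show $|T|\le C\eps^{2\nu}$ with $2\nu\le\nu_0$, because $C\eps^\nu\le1$ when $\eps_*$ is small. In the H\"older case this is Lemma \ref{chain} with $\sigma=0$ and $j=0$.

In the Dini case, fix a small $\vartheta$ and set $\rho_j=\vartheta^j\eps^{\nu_0/3}$ and $Q_0=T$. Let $Q_{j+1}$ be the Taylor polynomial of the replacement in $B_{\rho_j/2}$, and put $e_j=\rho_j^{-2}\|u-Q_j\|_{L^\infty(B_{\rho_j})}$. Then $e_0\le C\eps^{\nu_0\alpha/3}$. For $\eps_*$ small, Lemma \ref{approx} with $Q=Q_j$ gives
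\[
e_{j+1}\le\tfrac12e_j+C\omega(r\rho_j)|Q_j|+C\eps\rho_j^\gamma,\qquad|Q_{j+1}-Q_j|\le Ce_j.
\]
Since $r\le\omega(r)\le\eps_*$, the number $\delta=\sum_j\omega(r\rho_j)\le C\int_0^r\omega(s)\,ds/s$ is as small as we wish. Summing over $j\le n$, absorbing, and letting $n\to\infty$, we get $\sum e_j\le C(e_0+\eps+\delta|T|)$. In particular $e_j\to0$, and $u=o(|X|^2)$ forces $Q_j\to0$. Hence $|T|\le C\sum e_j$, and so $|T|\le C(e_0+\eps)$.
\end{proof}

\subsection{Iteration along lacunary scales}\label{iteration}

Fix $\theta_0$ small, and then $r_0$ small. Lemma \ref{key} with $a=m(r_0)+1$ gives $m(\theta_0r_0)\le(m(r_0)+1)/2$. With $\rho=\theta_0r_0/4$ we have $\rho|\nabla\ell|\le2+\rho^2m(r_0)$. Hence $|u-\ell|/|X|^2\le C+m(r_0)/4$ for $\theta_0r_0\le|X|\le r_0$. It follows that $m(r_0)+|\nabla\ell|\le C$, which also takes care of the radii $r\ge r_0$.

If $\gamma<\alpha$, fix $\theta$ with $C_0\theta^\alpha\le\theta^\gamma/2$. For $r_0$ small and $A_0$ large, Lemma \ref{key} shows that $m(r)\le A_0r^\gamma$ implies $m(\theta r)\le A_0(\theta r)^\gamma$ whenever $r\le r_0$. This proves the first case.

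Let $\gamma\ge\alpha$. Take $A_0$ large and define
\[
A_k=(2C_0)^kA_0,\qquad\eps_k=\omega(r_k)+r_k^{\gamma-\alpha}/A_k,\qquad r_{k+1}=\eps_k^{\nu/3}r_k.
\]
We may assume $\eps_k\le\min\{\eps_*,1/9\}$. Lemma \ref{key} with $a=A_kr_k^\alpha$ gives, by induction,
\[
m(\rho)\le A_{k+1}\rho^\alpha\qquad\text{for }r_{k+1}\le\rho\le r_k.
\]
It remains to count the steps $k$ with $r_{k+1}\ge r$.

Suppose $\omega(r_k)\ge\eps_k/2$. By concavity, $\omega\ge\eps_k^2/2$ on $[r_{k+1},r_k]$, so this interval contributes at least $\nu/9$ to $J_\omega(r)$. There are at most $9J_\omega(r)/\nu$ such steps.

At every other step $\eps_k\le2^{-k}r_k^{\gamma-\alpha}$. If $\gamma>\alpha$, such a step multiplies $\log(1/r_k)$ by at least $1+\nu(\gamma-\alpha)/3$. So their number is at most a constant times $\log\log(e/r)\le J_\omega(r)$. If $\gamma=\alpha$, then $n$ such steps divide the radius by at least $2^{\nu n(n-1)/6}$. So $n-1$ is at most a constant times $\sqrt{\log(1/r)}$. Neither constant depends on $\omega$ or $C_1$. \qed

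\section{Proof of Theorem \ref{plane}}

\subsection{Hodograph solutions and a Schwarz lemma}

We use standard facts on planar quasiregular maps from \cite{AIM}. Constant maps count as quasiregular. By \eqref{H0}, the difference of two zeros of $F_0$ has eigenvalues of opposite sign and comparable size. In complex notation, $F_0(D^2h)=0$ therefore reads
\[
h_{z\bar z}=g(h_{zz}),\qquad g\colon\C\to\R,\quad g(0)=0,\quad\operatorname{Lip}g\le k_0<1.
\]
The difference quotients of $h_z$ are uniformly quasiregular, so $p=h_{zz}\in W^{1,2}_{\rm loc}$ by Caccioppoli's inequality. Moreover
\begin{equation}\label{closed}
dp\wedge dz+d(g(p))\wedge d\bar z=0.
\end{equation}
As $g$ is real, this gives $|p_{\bar z}|\le\frac{k_0}{2-k_0}|p_z|$, so $p$ is quasiregular. With $p$ as the independent variable, \eqref{closed} becomes a \emph{linear} equation for $z=\xi(p)$:
\begin{equation}\label{hodo}
\xi_{\bar p}+g_p\,\overline{\xi_p}-g_{\bar p}\,\overline{\xi_{\bar p}}=0.
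\end{equation}
Since $|g_p|=|g_{\bar p}|\le k_0/2$, it can be written $\xi_{\bar p}=\mu_1\xi_p+\mu_2\overline{\xi_p}$ with $|\mu_1|+|\mu_2|\le k_0/(2-k_0)$. For any such equation, the homeomorphic $W^{1,2}_{\rm loc}$ solutions on $\C$ that fix $0$ form, together with the zero function, a two-dimensional real vector space \cite[Sections 6.1--6.2]{AIM}; see also \cite{AJ}. Call this space $\mathscr F$. For $a\ne b$, the map $\xi\mapsto\xi(a)-\xi(b)$ is an isomorphism from $\mathscr F$ onto $\C$.

Put $N_s(\xi)=\max_{|p|\le s}|\xi(p)|$. By quasisymmetry there is $\kappa_0>0$ such that, for $\xi\in\mathscr F$ and $|a|,|b|\le2s$,
\begin{align}
|\xi(a)-\xi(b)|&\le C(|a-b|/s)^{\kappa_0}N_s(\xi),\label{qs1}\\
N_s(\xi)&\le C|\xi(a)-\xi(b)|\qquad\text{if }|a-b|\ge s/2.\label{qs2}
\end{align}

\begin{lemma}\label{growth}
For $\xi\in\mathscr F$ and $s'\le s$ we have $s^{-1/\alpha}N_s(\xi)\le C(s')^{-1/\alpha}N_{s'}(\xi)$.
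\end{lemma}

\begin{proof}
Let $\xi\ne0$. The map $p=\xi^{-1}$ satisfies \eqref{closed}, so $p\,dz+g(p)\,d\bar z=d\phi$ with $\phi\in C^1$. Since $\phi_{\bar z}$ is real, $\phi=H_z$ for a real function $H$. Thus $F_0(D^2H)=0$ in $\C$ and $D^2H(0)=0$. Let $n_s=\min_{|p|=s}|\xi|$, which is comparable to $N_s(\xi)$ by \eqref{qs2}. The maximum of $|H_{zz}|$ on $\overline B_{n_s}$ is $s$. So \eqref{H1} in $B_{n_s}$ gives $s'\le C(n_{s'}/n_s)^\alpha s$.
\end{proof}

\begin{lemma}\label{schwarz}
Let $F_0(D^2h)=0$ near $\overline B_\rho$, let $p=h_{zz}$, and let $\xi\in\mathscr F$. Suppose that $t[\xi(p(z))-\xi(p(0))]\ne z$ for all $t\in[0,1]$ and $|z|=\rho$. Then $\xi(p(z))-\xi(p(0))\ne z$ for $0<|z|\le\rho$.
\end{lemma}

\begin{proof}
Assume that $p$ is not constant, and let $y(z)=z-\xi(p(z))+\xi(p(0))$, a function in $W^{1,2}_{\rm loc}$. Off the discrete branch set of $p$ we have locally $y=(p^{-1}-\xi)\circ p+\text{const}$, and $p^{-1}-\xi$ solves \eqref{hodo}. Hence $y$ is quasiregular. By hypothesis it has winding number one on $\partial B_\rho$. Every zero of a nonconstant quasiregular map has positive index, so $z=0$ is the only zero.
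\end{proof}

\subsection{Propagation through the scales}

Normalize $K=1$ and $\ell=0$. By Theorem \ref{upper}, Lemma \ref{chain} applies with any $\sigma<\alpha$ and $\kappa=\min\{\bar\epsilon,\gamma-\alpha\}$. Choose $\sigma$ so that $\sigma':=\sigma+\kappa\nu_1-\alpha>0$. With $L$ large, put
\[
\rho_k=2^{-k}/8,\qquad s_k=L\rho_k^\alpha,\qquad p_k=(h_k)_{zz},\qquad\eps_k=C\rho_k^{\sigma'}/L\le1/4.
\]
Then $|p_0|\le s_0$ on $\overline B_{\rho_0}$. Moreover $|p_k(0)|$, $|p_{k+1}(0)|$ and $\sup_{B_{\rho_k}}|p_k-p_{k+1}|$ are all at most $\eps_ks_{k+1}$. Define increasing norms on $\mathscr F$ by
\[
|\xi|_k=\max_{0\le j\le k}N_{s_j}(\xi)/\rho_j.
\]
By Lemma \ref{growth}, $|\xi|_k\le CN_{s_k}(\xi)/\rho_k$, with $C$ independent of $k$ and $L$. Let $c_0=1/4$ and $c_{k+1}=c_k-C_2\eps_k^{\kappa_0}$, where $C_2$ is determined below. For $L$ large, $c_k\ge1/8$ for all $k$. We claim that
\begin{equation}\label{omit}
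\xi(p_k(z))-\xi(p_k(0))\ne z\qquad\text{whenever }|z|=\rho_k\text{ and }|\xi|_k\le c_k.
\end{equation}
For $k=0$ the left-hand side has modulus at most $\rho_0/2$. Assume \eqref{omit} for $k$. By Lemma \ref{schwarz} it then holds for all $0<|z|\le\rho_k$.

Suppose it fails for $k+1$, at some $z$ and $\xi$. Then $t=|p_{k+1}(z)|>s_{k+1}$, since otherwise $|z|\le2N_{s_{k+1}}(\xi)\le\rho_{k+1}/2$. By \eqref{qs2}, $N_t(\xi)\le C\rho_k$. Put $a=p_k(z)$ and $b=p_k(0)$. By \eqref{qs1},
\[
|\xi(a)-\xi(b)-z|\le C\eps_k^{\kappa_0}\rho_k.
\]
Since $|a-b|\ge t/2$, there is $\zeta\in\mathscr F$ with $(\xi+\zeta)(a)-(\xi+\zeta)(b)=z$, and \eqref{qs2} gives $N_t(\zeta)\le C\eps_k^{\kappa_0}\rho_k$. As $s_k\le2t$, we obtain $|\zeta|_k\le C_2\eps_k^{\kappa_0}$, which fixes $C_2$. So $|\xi+\zeta|_k\le c_k$, a contradiction. This proves \eqref{omit}.

Finally, let $|z|=\rho_k$ and suppose $t=|p_k(z)|\ge s_k$. Choose $\zeta\in\mathscr F$ with $\zeta(p_k(z))-\zeta(p_k(0))=z$. By \eqref{omit}, \eqref{qs1} and \eqref{qs2},
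\[
1/8<|\zeta|_k\le CN_{s_k}(\zeta)/\rho_k\le C(s_k/t)^{\kappa_0}.
\]
Hence $|p_k|\le Cs_k$ on $\partial B_{\rho_k}$, and so in $B_{\rho_k}$ by the maximum principle. Thus $\|D^2h_k\|\le C\rho_k^\alpha$ in $B_{\rho_k}$. The bounds of Lemma \ref{chain} on $u-h_k$ and $T_k$ now give $|u|\le C\rho_k^{2+\alpha}$ there. \qed

\section{Proof of Theorem \ref{sharp}}

We shall find an operator that satisfies (H1$'$) and has two special entire solutions. One, $h_0$, is homogeneous of degree $2+\alpha$. The other is asymptotic to $h_0$ at infinity and to $\Gamma h_0$ at the origin, with $\Gamma>1$. Exact solutions cannot accumulate such gains, but a small perturbation lets a solution gain the factor $\Gamma$ infinitely often.

From now on, ``homogeneous'' means positively $1$-homogeneous unless a degree is given. A homogeneous function of any degree is called smooth if it is $C^\infty$ away from the origin. Matrices carry the Frobenius norm.

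\subsection{A model flow on harmonic cubics}

Let $\HH$ be the space of harmonic homogeneous cubics on $\R^d$. Let $S$ be the unit sphere and $\Pi\colon L^2(S)\to\HH$ the orthogonal projection. A homogeneous Lipschitz function $G$ on $\Sym(d)$ defines a vector field on $\HH$:
\[
V_G(P)=\Pi[G(D^2P)].
\]
It is Lipschitz and homogeneous. Since $-D^2P(x)=D^2P(-x)$, it is odd, and it vanishes if $G$ is even.

Identify $\R^d$ with $\{y_0+\dots+y_d=0\}\subset\R^{d+1}$, and let $P_0=\sum y_i^3\in\HH$. The forms $dy_i^2$ are linearly independent, so the linear map $\iota x=D^2P_0(x)$ is injective. Let $W$ be its range. Write each $M\in\Sym(d)$ as
\[
M=\iota v+w,\qquad v=v(M)\in\R^d,\quad w=w(M)\in W^\perp,
\]
and put $w_P(x)=w(D^2P(x))$. We need two facts, both of which use $d\ge3$.

First, $w_P\equiv0$ only if $P\in\R P_0$. Indeed, in that case $D^2P=\sum l_i\,dy_i^2$ with linear functions $l_i$ of sum zero. In the coordinates $y_1,\dots,y_d$ we have $P_{jk}=l_0$ for $j\ne k$. Symmetry of third derivatives gives $l_0=c_0y_0$. Likewise $l_i=c_iy_i$ for each $i$, and then all the $c_i$ are equal.

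Second, for $x\ne0$ the map $P\mapsto D^2P(x)$ is onto the traceless matrices. So $P\mapsto w_P(x)$ has rank $d(d+1)/2-1-d\ge2$.

The next lemma uses the scaling device of Fisher and Fuller \cite{FF}.

\begin{lemma}\label{linear}
There are $a_*\in C^\infty(S;W^\perp)$, a point $x_0\in S$ and a splitting $\HH=\R P_0\oplus E\oplus E'$ with $\dim E=2$, with the following properties. The operator $A_*P=\Pi\langle a_*,w_P\rangle$ vanishes on $\R P_0\oplus E$. It preserves $E'$ and is diagonalizable there, with negative eigenvalues. The map $z\mapsto w_z(x_0)$ is injective on $E$.
\end{lemma}

\begin{proof}
Let $Z_x\in\HH$ represent evaluation at $x\in S$, and let $l_{x,a}(P)=\langle a,w_P(x)\rangle$ for $a\in W^\perp$. The operators $P\mapsto\Pi\langle a(\cdot),w_P\rangle$ with $a(\cdot)$ smooth form a finite-dimensional, hence closed, space. It is therefore the span of the rank-one maps $Z_x\otimes l_{x,a}$.

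Take $a(x)=w(x\otimes x)$. For $P'\in\HH$ we have $\int_Sx_ix_jx_kP'=c_d\,\partial_{ijk}P'$ with $c_d>0$. Hence
\[
\int_S\langle a,w_P\rangle P'=c_d\sum_k\langle w_P(e_k),w_{P'}(e_k)\rangle.
\]
So some finite sum $\sum Z_i\otimes l_i$, with $Z_i=Z_{x_i}$ and $l_i=l_{x_i,a_i}$, is positive semidefinite with kernel $\R P_0$. Let $n=\dim\HH-3$. For $k\le n$, the $k$th elementary symmetric function of its eigenvalues is positive, and it equals the sum of the principal $k\times k$ minors of $(l_i(Z_j))$. Thus each $\Delta_k=\det(l_i(Z_j))_{i,j\le k}$ is a nontrivial analytic function of $(x_i,a_i)_{i\le n}\in(S\times W^\perp)^n$.

Fix $x_0$ and two independent functionals $l_{x_0,a'}$, $l_{x_0,a''}$. The $l_{x,a}$ span the annihilator of $P_0$. So a generic choice of $(x_i,a_i)_{i\le n}$ makes all $\Delta_k$ nonzero and makes $l_1,\dots,l_n,l_{x_0,a'},l_{x_0,a''}$ a basis of that annihilator. With $\Delta_0=1$, put
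\[
A_*=-\sum_{i\le n}\tau^i\frac{\Delta_{i-1}}{\Delta_i}\,Z_i\otimes l_i.
\]
On $E'=\operatorname{span}\{Z_i\}$ its characteristic polynomial is $\sum_{k=0}^n\tau^{k(k+1)/2}(1+O(\tau))s^{n-k}$. For small $\tau>0$, the term $k=i$ dominates at $s=-\tau^{i+1/2}$, $0\le i\le n$. The signs alternate, so there are $n$ distinct negative roots. Let $E$ be a complement of $\R P_0$ in $\ker A_*=\bigcap\ker l_i$.
\end{proof}

Put $\TT=E\oplus E'$. Multiply $a_*$ by a positive constant, and give $\HH$ a Euclidean norm, so that the three summands are orthogonal, $|P_0|=1$, and $A_*y\cdot y\le-|y|^2$ on $E'$. Identify $E$ isometrically with $\C$. Call $G$ \emph{admissible} if it is a finite sum
\begin{equation}\label{adm}
G=G_s+\sum_j\sigma_j\,n_j(\psi).
\end{equation}
Here $G_s$ is smooth and homogeneous, the $\sigma_j$ are smooth and $0$-homogeneous, and the $n_j$ are norms on $E$, smooth away from $0$. The map $\psi\colon\Sym(d)\to E$ is smooth, homogeneous and odd, and vanishes on $W$.

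\begin{proposition}\label{flow}
There are an admissible $G$ with $V_G(P_0)=P_0$, and $\tau_0>0$, with the following property. Let $V$ be an odd, homogeneous, Lipschitz field on $\HH$ such that
\begin{equation}\label{tolerance}
|V(P_0+\theta)-V_G(P_0+\theta)|\le\tau_0|\theta|\qquad\text{for all }\theta\in\TT.
\end{equation}
Then:
\begin{enumerate}
\item[(i)] every solution of $P'=V(P)$ satisfies $|P(t)|\le Ce^t|P(0)|$ for $t\ge0$;
\item[(ii)] there are a solution and a number $\Gamma>1$ such that $|e^{-t}P(t)-P_0|\le Ce^{40t}$ for $t\le0$ and $|e^{-t}P(t)-\Gamma P_0|\le Ce^{-40t}$ for $t\ge0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By homogeneity, oddness and continuity, \eqref{tolerance} implies $|V(P)-V_G(P)|\le\tau_0|P|$ on $\HH$. In the chart $P=m(P_0+\theta)$, write $V(P_0+\theta)=V^0P_0+V^\TT$. The flow becomes
\begin{equation}\label{chart}
m'/m=V^0,\qquad\theta'=V^\TT-V^0\theta.
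\end{equation}

\emph{Step 1: prescribing the field on $E$.}
Let $\chi$ be smooth, even and $0$-homogeneous on $\Sym(d)$, equal to $1$ near $W$ and to $0$ near $W^\perp$. Write $\hat v=v/|v|$. By Lemma \ref{linear} there are a small cap $\Omega\ni x_0$ and a smooth even family of linear maps $I(x)\colon W^\perp\to E$, $x\in S$, with $I(x)w_z(x)=z$ for $x\in\Omega$ and $z\in E$. Put $\psi(M)=\chi(M)I(\hat v)w$. Restriction to $\Omega$ is injective on $\HH$, so there is a linear map $\Sigma\colon\HH\to C_c^\infty(\Omega)$ with $\Pi\Sigma=\mathrm{id}$. For $\delta>0$ and a Lipschitz map $N\colon E\to\HH$ with $N(0)=0$, define
\[
G^N_\delta(M)=\delta\,\chi(M)\,|v|\;\Sigma\Big[N\Big(\frac{\psi(M)}{\delta|v|}\Big)\Big](\hat v).
\]
Let $q=z+y\in E\oplus E'$, with $\delta|q|$ small. At $M=D^2(P_0+\delta q)(x)$, $x\in S$, this function equals $\delta\Sigma[N(I(x)w_q(x))](x)+O(\delta^2|q|^2)$. Hence
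\begin{equation}\label{prescribe}
V_{G^N_\delta}(P_0+\delta q)=\delta\big(N(z)+O(|y|)+O(\delta|q|^2)\big),
\end{equation}
with constants depending only on $\operatorname{Lip}N$.

The field of $\chi P_0(v)/|v|^2$ fixes $P_0$. Let $N_1$ be minus the restriction to $E$ of its derivative at $P_0$, and put
\[
G_1=\chi\,P_0(v)/|v|^2+G^{N_1}_1+L\chi\,\langle a_*(\hat v),w\rangle.
\]
This function is smooth, and for $\theta=z+y$,
\begin{equation}\label{expansion}
V_{G_1}(P_0+\theta)=P_0+LA_*y+O(|y|)+O_L(|\theta|^2).
\end{equation}
With $k=320$, we also fix the bounded Lipschitz map
\[
N(z)=\frac{k\,z^2}{|z|(1+|z|^2)}+b(z)P_0,\qquad b(z)=|z|\,\frac{1-4|z|^2}{(1+|z|^2)^2}.
\]
Let $C_*$ be the sum of the constants in the terms $O(|y|)$ of \eqref{prescribe}, for this $N$, and of \eqref{expansion}. It does not depend on $L$. Fix $L=k+2C_*+6$. For $V_{G_1}$, the linearization of the $\theta$-equation in \eqref{chart} at $0$ is $\mathcal L\theta=-\theta+LA_*y+O(|y|)$. It is block triangular and its eigenvalues have negative real parts.

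\emph{Step 2: slowing down all other directions.}
Since $\mathcal L$ is invertible, $1$ is a simple eigenvalue of $DV_{G_1}(P_0)$, with eigenvector $P_0$. Write the left eigenvector as $P\mapsto\int_SRP$, with $R\in\HH$ and $\int_SRP_0=1$. The quadratic form $\mathcal E(mP_0+\theta)=(\int_SR(mP_0+\theta))^2+|\theta|^2$ is positive definite. Write $\mathcal E(P)=\int_SP\,\mathcal JP$ with $\mathcal J$ symmetric in $L^2(S)$, so that $\mathcal JP_0=R$. Set
\[
D_G(P)=\int_S(V_G(P)-P)\,\mathcal JP=\int_SG(D^2P)\,\mathcal JP-\mathcal E(P).
\]
This function is even, and where it is negative $e^{-2t}\mathcal E(P)$ decreases along the flow of $V_G$. By the choice of $R$, $D_{G_1}(P_0+\theta)=O(|\theta|^2)$. Define the smooth function
\[
G_2=e^{-s^2}\Big(G_1-K_0s^2\frac{R(v)}{|v|^2}\Big),\qquad s=\frac{|w|}{\eps|v|},
\]
extended by zero where $v=0$. Near $W$ we have $G_2-G_1=O(|w|^2)$, so \eqref{expansion} holds for $G_2$ too. We claim that $K_0$ and $\eps$ can be chosen so that $D_{G_2}<0$ off $\R P_0$.

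Let $P=mP_0+\theta$ with $|P|=1$, $m\ge0$ and $\theta\ne0$. Evaluate $v$, $w$ and $s$ at $D^2P(x)$, $x\in S$. Then $|v-x|\le C|\theta|$, and therefore
\[
R(v)|v|^{-2}\,\mathcal JP(x)\ge R(x)^2-C|\theta|.
\]
Also $w=w_\theta(x)$, so $s\ge c|\theta||x\cdot e|/\eps$ for some unit vector $e$. This gives $\int_S(1+s^2)e^{-s^2}\le C\eps/|\theta|$, whence
\[
D_{G_2}(P)\le C\eps/|\theta|-c+CK_0\eps.
\]
Fix $\Upsilon$ so large that the right-hand side is negative when $|\theta|\ge\Upsilon\eps$ and $K_0\eps$ is small. If $|\theta|\le\Upsilon\eps$, then $s$ is comparable to $|w_\theta(x)|/\eps\le C\Upsilon$. Using $1-e^{-s^2}\le s^2$ and $\int_S|w_\theta|^2R^2\ge c|\theta|^2$, we obtain
\[
D_{G_2}(P)\le\big(C-c(\Upsilon)K_0+CK_0\Upsilon\eps\big)|\theta|^2/\eps^2.
\]
Choosing $K_0$ large and then $\eps$ small proves the claim.

\emph{Step 3: trapping.}
Let $G=G_2+G^N_\delta$. It is admissible, because $|z|$, $\operatorname{Re}(z^2)/|z|+4|z|$ and $\operatorname{Im}(z^2)/|z|+4|z|$ are norms. Since $N$ is bounded, $|V_G(P)-V_{G_2}(P)|\le C\delta|P|$. Thus for the field $V$ and small $\theta$,
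\[
\theta'=\mathcal L\theta+O(|\theta|^2+\delta+\tau_0|\theta|).
\]
A quadratic Lyapunov function for $\mathcal L$ gives a neighborhood $\mathcal U$ of $0$ in $\TT$ and a number $\bar\rho\ge2$, both independent of small $\delta$ and $\tau_0$, with the following properties. The set $\mathcal U$ is forward invariant. Orbits in $\mathcal U$ decay exponentially until they enter a forward invariant subset of $\{|\theta|\le\bar\rho\delta\}$.

Outside the double cone over $P_0+\mathcal U$, Step 2 shows that $e^{-2t}\mathcal E(P)$ decreases, if $\delta$ and $\tau_0$ are small. Inside it, $|m'/m-1|\le C_\delta|\theta|$, and this has bounded integral during the exponential decay. So for (i) it remains to bound $\int(m'/m-1)^+dt$ while $q=\theta/\delta$ stays in $\{|q|\le\bar\rho\}$.

\emph{Step 4: proof of (i).}
Let $\tau>0$ be small, and choose $\delta$ and $\tau_0$ small in terms of $\tau$. By \eqref{tolerance}--\eqref{expansion}, $q=z+y$ satisfies
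\[
z'=-z+\frac{kz^2}{|z|(1+|z|^2)}+e_1,\qquad|y|'\le-(L-C_*)|y|+\tau|q|,\qquad\frac{m'}m=1+\delta\big(b(z)+e_2\big),
\]
with $|e_1|,|e_2|\le C_*|y|+\tau|q|$. By the choice of $L$, the cone $\mathcal C=\{|y|\le\tau|z|\}$ is forward invariant. Outside $\mathcal C$ we have $|y|'\le-|y|$ and $|q|\le2|y|/\tau$, so that part of an orbit contributes a bounded amount. An orbit with $q\ne0$ never reaches $q=0$. In $\mathcal C$, with $z=\rho e^{i\varphi}$,
\begin{gather*}
\frac{\rho'}\rho=-1+\frac{k\cos\varphi}{1+\rho^2}+O(\tau),\qquad(\cos\varphi)'=-\frac{k\sin^2\varphi}{1+\rho^2}+O(\tau),\\
\frac{m'}m-1=\delta\rho\Big(\frac{1-4\rho^2}{(1+\rho^2)^2}+O(\tau)\Big).
\end{gather*}
For $\tau$ small, $\cos\varphi$ decreases at a definite rate while $|\cos\varphi|\le1/2$. So an orbit visits each of the sectors
\[
\text{I}=\{\cos\varphi>\tfrac12\},\qquad\text{II}=\{|\cos\varphi|\le\tfrac12\},\qquad\text{III}=\{\cos\varphi<-\tfrac12\}
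\]
at most once, in this order, and spends at most a fixed time $T_0$ in II. In I we have $\rho'/\rho\ge40$ while $\rho\le1$, and $m'/m\le1$ while $\rho\ge1$. In III we have $\rho'/\rho\le-1/2$, and $\rho'/\rho\le-40$ once $\rho\le1$. Each sector therefore contributes a bounded amount to $\int(m'/m-1)^+dt$. This proves (i).

\emph{Step 5: proof of (ii).}
Let $\rho_*=e^{-kT_0}/4$. For $0<\rho_1<\rho_*$, consider the orbits that start at $y=0$, $z=\rho_1e^{i\varphi}$, $|\varphi|\le\pi/3$. They stay in $\mathcal C$. Each leaves the region $\{|\varphi|\le\pi/3,\ 0<\rho\le\rho_*\}$ in finite time, and does so transversally. So the exit value of $z$ depends continuously on $\varphi$. It lies on the boundary of the region minus the vertex, which is an arc, and the two extreme orbits exit at $\rho_1e^{\pm i\pi/3}$. Hence some orbit exits at $z=\rho_*e^{i\pi/3}$. Shift time so that this happens at $t=0$.

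Since $\rho'/\rho\le k$, the starting time tends to $-\infty$ as $\rho_1\to0$. A subsequence converges to a nonzero orbit in $\mathcal C$ with $\rho(t)\le\rho_*e^{40t}$ for $t\le0$. For $t\ge0$ it crosses II with $\rho\le1/4$, and then decays in III at rate at least $40$. Along this orbit $0<m'/m-1\le Ce^{-40|t|}$. Normalize $m$ by $e^{-t}m\to1$ as $t\to-\infty$. Then $e^{-t}m$ increases to a limit $\Gamma>1$, and (ii) follows.
\end{proof}

\subsection{The operator}

We first make $G$ convex. Adding a multiple of the even function $\sum n_j(\psi)$, we may assume $\sigma_j\ge0$ in \eqref{adm}. Writing each norm as a maximum of linear forms gives $G=\max_\xi G^\xi$, where the $G^\xi$ are smooth, homogeneous, and bounded in $C^3$ on the unit sphere. Adding a multiple of $|M|$, we may also assume $D^2G^\xi\ge D^2|M|$. Neither addition changes $V_G$, and $G$ remains admissible. We now fix $G$ and let $\eta=1-\alpha$ be small.

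The function $G(\iota x)$ is smooth on $S$ and its projection is $P_0$. So there is a smooth $\phi$ on $S$ with $\Pi\phi=0$ and
\[
(\Delta_S+3(d+1))\phi=(d+4)\big(P_0-G(\iota x)\big).
\]
Put $h_0(rx)=r^{3-\eta}(P_0+\eta\phi)(x)$ and $M_\eta(X)=|X|^\eta D^2h_0(X)$. Then $M_\eta=\iota+O(\eta)$ in every $C^j(S)$. Since $(3-\eta)(d+1-\eta)=3(d+1)-(d+4)\eta+\eta^2$, we have
\[
\tr M_\eta(X)+(d+4)\eta\big(G(\iota X)+\eta e_\eta(X)\big)=0
\]
for a homogeneous function $e_\eta$ that is bounded in every $C^j(S)$. Let $\Phi$ be the inverse of $M\mapsto M+\chi(M)(M_\eta(v)-\iota v)$. It is smooth and homogeneous, it is $O(\eta)$-close to the identity in $C^2$ on the unit sphere, and $\Phi(M_\eta(X))=\iota X$. Define
\[
G_\eta=\big(G+\eta\chi\,e_\eta(v)\big)\circ\Phi,\qquad F_0(M)=\tr M+(d+4)\eta\,G_\eta(M).
\]
Then $F_0(D^2h_0)=0$. For small $\eta$, each $(G^\xi+\eta\chi e_\eta(v))\circ\Phi$ is convex. So $F_0$ is convex, homogeneous and uniformly elliptic. Moreover
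\begin{equation}\label{increment}
G_\eta(M+N)-G_\eta(M)=G(\Phi M+N)-G(\Phi M)+O(\eta|N|).
\end{equation}

We next relate $F_0$ to the model flow. Functions on $\R^d$ are taken modulo affine functions. Let $\XX$ be the space with norm
\[
\|g\|_\XX=\sup_{r>0}\frac{\|g\|_r}{r^{1/2}+r^{3/2}}.
\]
Put $u_t(X)=e^{3t}u(e^{-t}X)$, and define maps with values in $\HH$ by
\[
\mathcal P[u]=\int_{1/e}^1\frac{\Pi[(r\partial_ru+(d+1)u)(r\,\cdot)]}{(d+4)r^3}\,\frac{dr}r,\qquad\mathcal Q[g]=\int_{1/e}^1\Pi[g(r\,\cdot)]\,\frac{dr}{r^2}.
\]
We have $|\mathcal P[u]|\le C\|D^2u\|_1$, and $\mathcal P[P]=P$ for $P\in\HH$. The map $\mathcal Q$ annihilates even functions and affine functions, and it agrees with $\Pi$ on homogeneous functions. Writing $\Delta$ in polar coordinates gives
\begin{equation}\label{projection}
\frac d{dt}\mathcal P[u_t]=-\frac1{d+4}\mathcal Q[\Delta u_t].
\end{equation}

\begin{lemma}\label{poisson}
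For $g\in\XX$ and $P\in\HH$ there is a unique $u$ with $D^2u\in\XX$, $\Delta u=g$ and $\mathcal P[u]=P$. It satisfies $\|D^2u-D^2P\|_\XX\le C\|g\|_\XX$.
\end{lemma}

\begin{proof}
For each $\rho\in2^{\mathbb Z}$, take the Newtonian potential of $g\mathbf 1_{\{\rho\le|X|<2\rho\}}$. Subtract its Taylor polynomial at $0$, of degree two if $\rho\le1$ and of degree three if $\rho>1$, and call the result $u^\rho$. Derivative estimates for $r\le\rho/2$, and the Calder\'on--Zygmund inequality for $r>\rho/2$, give
\[
\|D^2u^\rho\|_r\le C\|g\|_\XX\begin{cases}\rho^{1/2}\min\{r/\rho,1\},&\rho\le1,\\ \rho^{3/2}\min\{(r/\rho)^2,r/\rho\},&\rho>1.\end{cases}
\]
The sum over $\rho$ is at most $C\|g\|_\XX(r^{1/2}+r^{3/2})$. Add an element of $\HH$ to adjust $\mathcal P$. For uniqueness, a harmonic function with Hessian in $\XX$ belongs to $\HH$, by Liouville's theorem.
\end{proof}

By Lemma \ref{poisson} and the contraction principle, for each $P\in\HH$ there is a unique $U=U(P)$ with $D^2U\in\XX$, $F_0(D^2U)=0$ a.e., and $\mathcal P[U]=P$. As $U\in W^{2,d}_{\rm loc}$, it is a viscosity solution. The same lemma gives
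\begin{gather}
\|D^2U(P)-D^2U(P')-D^2(P-P')\|_\XX\le C\eta|P-P'|,\label{lip}\\
\|D^2u-D^2U(\mathcal P[u])\|_\XX\le C\|F_0(D^2u)\|_\XX\qquad\text{whenever }D^2u\in\XX.\label{shadow}
\end{gather}
By uniqueness, $U(P)$ is homogeneous in $P$ and $U(-P)(X)=U(P)(-X)$. So $V(P)=\mathcal Q[G_\eta(D^2U(P))]$ is an odd, homogeneous, Lipschitz field. By uniqueness again and \eqref{projection},
\begin{equation}\label{invariance}
U(P(0))_t=U(P(\eta t))\qquad\text{for each solution of }P'=V(P).
\end{equation}
We have $\mathcal P[h_0]=(1+O(\eta))P_0$. Divide $h_0$ by this factor, so that $h_0=U(P_0)$. Since $(h_0)_t=e^{\eta t}h_0$, we get $V(P_0)=P_0$. On $\{1/e\le|X|\le1\}$ we have $\Phi(D^2h_0(X))=(1+O(\eta))\iota X$, with a scalar factor. Hence \eqref{lip}, \eqref{increment} and the homogeneity of $G$ give, for all $\theta\in\TT$,
\[
V(P_0+\theta)-P_0=\mathcal Q[G(\iota X+D^2\theta)-G(\iota X)]+O(\eta|\theta|)=V_G(P_0+\theta)-P_0+O(\eta|\theta|).
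\]
So Proposition \ref{flow} applies to $V$ when $\eta$ is small. Part (i), with \eqref{lip} and \eqref{invariance}, yields
\begin{equation}\label{entire}
\|D^2U\|_r\le Cr^\alpha\|D^2U\|_1\qquad\text{for }r\le1\text{ and every }U=U(P).
\end{equation}

\subsection{The frozen equation satisfies (H1$'$)}

Let $F_0(D^2h)=0$. By the Evans--Krylov theorem, $h\in C^2$. Its difference quotients solve linear equations whose coefficients are $O(\eta)$-close to the identity. For small $\eta$, the Cordes--Nirenberg estimate \cite{C1}, the local maximum principle and Poincar\'e's inequality give
\begin{equation}\label{cordes}
[D^2h]_{C^{3/4}(B_{r/2})}\le Cr^{-3/4}\|D^2h-M\|_r\qquad\text{for every }M\in\Sym(d).
\end{equation}
Let $M_0=D^2h(0)$ and $\mathsf o(r)=\sup_{B_r}|D^2h-M_0|$. We shall prove
\begin{equation}\label{goal}
\mathsf o(r)\le Cr^\alpha\mathsf o(1)\qquad(r\le1).
\end{equation}
This implies (H1$'$). Indeed, one applies \eqref{goal} in balls of radius $1/4$ centered in $B_{1/2}$, and bounds $\|h-Q\|_{C^2(B_{3/4})}$ by the Evans--Krylov estimate for $F_0(D^2Q+\cdot)$. Below, $h(0)=0$ and $\nabla h(0)=0$, and $\zeta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$.

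\medskip\noindent
\emph{Claim 1. If $|D^2h|\le1$ in $B_1$ and $\mathsf o(\rho)\ge|M_0|$, then $\mathsf o(\rho)\le C\rho^\alpha$.}

We may assume that $\rho$ is small and that $a=\rho^{-1/2}\mathsf o(\rho)$ is positive. By \eqref{cordes}, $a\le C$. Put $u=\zeta(X)(1-\zeta(X/\rho))h$. Then $F_0(D^2u)$ is bounded by $C\mathsf o(\rho)$ on $B_\rho\setminus B_{\rho/2}$ and by $C$ on $B_1\setminus B_{1/2}$, and it vanishes elsewhere. So $\|F_0(D^2u)\|_r\le C(ar^{1/2}+r^{3/2})$. Apply \eqref{shadow} to $a^{-7/2}u(a\,\cdot)$ and scale back. We obtain $U=U(P)$ with
\[
\|D^2u-D^2U\|_r\le C(ar^{1/2}+r^{3/2})\qquad\text{for all }r>0.
\]
In particular $\|D^2U\|_1\le C$. By \eqref{entire}, $\|D^2h\|_r\le Cr^\alpha+C(r/\rho)^{1/2}\mathsf o(\rho)$ for $2\rho\le r\le1/2$. Now \eqref{cordes} gives
\[
\mathsf o(\rho)\le Cr^\alpha+C(\rho/r)^{1/4}\mathsf o(\rho).
\]
Taking $r$ to be a large fixed multiple of $\rho$ proves the claim.

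\medskip\noindent
\emph{Claim 2. If $\mathsf o(1)\le1\le|M_0|$, then $\mathsf o(r)\le Cr^\alpha$ for $r\le1$.}

Let $M=\Phi M_0$ and $b_0=|\psi(M)|$. We first show that, for $P\in\HH$ with $|P|\le s$,
\begin{equation}\label{parity}
|\mathcal Q[G(M+D^2P)]|\le Cs\,\Xi(s),\qquad\Xi(s)=s+\min\{s/b_0,\,b_0/s\}.
\end{equation}
For $s$ bounded below this follows from the Lipschitz bound on $G$. For small $s$, expand the smooth functions in \eqref{adm} around $M$, using $|M|\ge1/2$. Up to $O(s^2)$, the function $G(M+D^2P(X))$ equals an affine function of $X$ plus
\[
\sum_j\sigma_j(M)\,n_j\big(\psi(M)+D\psi(M)D^2P(X)\big).
\]
On $B_1$ this sum is within $Cb_0$ of an even function and within $Cs^2/b_0$ of an affine one. This proves \eqref{parity}.

Let $u=\zeta\cdot(h-\frac12X\cdot M_0X)$, so that $D^2u\in\XX$ by \eqref{cordes}, and let $P(t)=\mathcal P[u_t]$. For $t\ge0$,
\[
\Delta u_t+(d+4)\eta\,e^t\big[G_\eta(M_0+e^{-t}D^2u_t)-G_\eta(M_0)\big]=f_t.
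\]
Here $|f_t|\le Ce^t$ and $f_t=0$ in $B_{e^t/2}$, so $\|f_t\|_\XX\le Ce^{-t/2}$. By Lemma \ref{poisson},
\[
\|D^2u_t-D^2P(t)\|_\XX\le C\eta|P(t)|+Ce^{-t/2}.
\]
Put $a(t)=1+|P(t)|$ and $s(t)=e^{-t}a(t)$. Then \eqref{projection}, \eqref{increment} and \eqref{parity} give
\[
(\log a)'\le C\eta\min\{1,\Xi(s)\}+C\eta^2+Ce^{-t/2},
\]
with $C$ independent of $\eta$. In particular $(\log s)'\le-1/2$ after a fixed time $t_0$, and $s(t_0)\le C$. Therefore
\[
\int_{t_0}^\infty\Xi(s(t))\,dt\le2\int_0^C\Xi(s)\,\frac{ds}s\le C,
\]
uniformly in $b_0$. So $a(t)\le Ce^{C\eta^2t}\le Ce^{\eta t}$ for small $\eta$. Hence $\|D^2h-M_0\|_r\le Cr^\alpha$ for $r\le1/2$, and the claim follows from \eqref{cordes}.

\medskip
To prove \eqref{goal}, normalize $\mathsf o(1)=1$. If $|M_0|\ge1$, use Claim 2. If $M_0=0$, use Claim 1. Otherwise choose $\rho_0$ with $\mathsf o(\rho_0)=|M_0|$. Use Claim 1, for $h/2$, when $r\ge\rho_0$. Use Claim 2, rescaled to $B_{\rho_0}$, when $r\le\rho_0$.

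\subsection{Accumulating the gains}

Fix $\eta\le1/8$ so small that all the preceding arguments apply. Let $P(t)$ be the orbit from Proposition \ref{flow}(ii). Put $H=U(P(0))$, normalized by $H(0)=0$ and $\nabla H(0)=0$, and let $H^r(X)=r^{-2-\alpha}H(rX)$.

By \eqref{lip}, \eqref{invariance} and \eqref{cordes}, the $H^r$ are bounded in $C^{2,3/4}(B_1)$. Their Hessians converge in $L^d(B_1)$ to $D^2h_0$ as $r\to\infty$ and to $\Gamma D^2h_0$ as $r\to0$, at rate $r^{\mp40\eta}$. Interpolation between $L^d$ and $C^{3/4}$ multiplies the exponent by $3/7$. So
\begin{equation}\label{ends}
\|H^r-h_0\|_{C^2(B_1)}\le Cr^{-16\eta}\quad(r\ge1),\qquad\|H^r-\Gamma h_0\|_{C^2(B_1)}\le Cr^{16\eta}\quad(r\le1).
\end{equation}
By the maximum principle, $H$ does not vanish identically on any sphere $\partial B_r$. With \eqref{ends}, this gives $\max_{\partial B_r}|H|\ge cr^{2+\alpha}$ for all $r>0$.

Let $\vartheta_*\le\Gamma^{-1/\eta}$ be small, and let $\vartheta_j\le\vartheta_*$ be a nonincreasing positive sequence. Set
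\[
r_0=1,\qquad r_{j+1}=\vartheta_jr_j,\qquad\varrho_j=\sqrt{r_jr_{j+1}},\qquad H_j(X)=\Gamma^j\varrho_j^{2+\alpha}H(X/\varrho_j).
\]
Define $u(0)=0$, $u=H_0$ for $|X|\ge r_1$, and
\[
u=H_j+\big(1-\zeta(X/r_j)\big)(H_{j-1}-H_j)\qquad\text{for }r_{j+1}\le|X|\le r_j,\quad j\ge1.
\]
On the annulus $\mathcal A_j=\{r_j/2\le|X|\le r_j\}$, both $H_{j-1}$ and $H_j$ are close to $\Gamma^jh_0$. Precisely, \eqref{ends} gives
\[
|D^2u-\Gamma^jD^2h_0|\le C\eps_j\Gamma^jr_j^\alpha\quad\text{on }\mathcal A_j,\qquad\eps_j=\vartheta_{j-1}^{8\eta}.
\]
So $f=F_0(D^2u)$ vanishes off the $\mathcal A_j$, and $|f|\le C\eps_j\Gamma^jr_j^\alpha$ on $\mathcal A_j$. For $r_{j+1}\le r\le r_j$,
\begin{equation}\label{lower}
\sup_{B_r}|u|\ge c\,\Gamma^jr^{2+\alpha},\qquad\max_{\partial B_r}|D^2u|\le C\Gamma^jr^\alpha\le Cr^{\alpha-\eta}.
\end{equation}
The same bounds on $u$ and $\nabla u$ hold with two more and one more power of $r$, respectively. Thus $u\in C^2(B_1)$, and it vanishes at $0$ with its first and second derivatives.

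\medskip\noindent
\emph{Proof of (c).} Take $\vartheta_j=\vartheta_*\Gamma^{-j/(8\eta)}$. Then $\eps_j\Gamma^j\le\Gamma$, so $|f|\le C|X|^\alpha$. Also $\log(1/r_{j+1})\le C(j+1)^2$, and \eqref{lower} gives the lower bound.

\medskip\noindent
\emph{Proof of (a).} Take $\vartheta_j=\vartheta_*\,\omega(r_j)^{1/(2\eta)}$. Since $\omega(r)/r^{2\eta}$ is nonincreasing,
\[
\omega(r_j)\ge\vartheta_{j-1}^{2\eta}\,\omega(r_{j-1})\ge\vartheta_{j-1}^{4\eta},\qquad\text{that is,}\qquad\eps_j\le\omega(r_j)^2.
\]
The Hessian of $h_0$ does not vanish off the origin. So for small $\vartheta_*$ we have $|D^2u|\ge c\Gamma^jr_j^\alpha$ on $\mathcal A_j$. Let $\mathsf B_j=fD^2u/|D^2u|^2$ on $\mathcal A_j$ and $\mathsf B_j=0$ elsewhere, and put $\mathsf B=\sum\mathsf B_j$. Then
\[
F_0(D^2u)-\tr(\mathsf B\,D^2u)=0.
\]
This equation is uniformly elliptic, because $|\mathsf B_j|\le C\eps_j\le C\vartheta_*^{8\eta}$. The $C^{2,3/4}$ bounds on $H^r$ give $[\mathsf B_j]_{C^{3/4}}\le Cr_j^{-3/4}$. Taking the geometric mean of these two bounds, and using $2\eta\le3/8$, we get for $|X-Y|\le1$
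\[
|\mathsf B_j(X)-\mathsf B_j(Y)|\le C\omega(r_j)\min\{1,|X-Y|/r_j\}^{3/8}\le C\omega(|X-Y|).
\]
At most two indices $j$ contribute to $\mathsf B(X)-\mathsf B(Y)$, so $\mathsf B$ has modulus $C\omega$. Finally,
\[
\int_{r_{j+1}}^{r_j}\frac{ds}{s\log(e/\omega(s))}\le\frac{\log(1/\vartheta_j)}{\log(e/\omega(r_j))}\le C,
\]
with $C$ independent of $\omega$. So $J_\omega(r)\le C(j+1)$ for $r\ge r_{j+1}$, and \eqref{lower} gives the lower bound.

\medskip\noindent
\emph{Proof of (b).} Use the solution from (a) with $\omega(r)=r^{2\eta}$. By \eqref{lower},
\[
|F_0(D^2u)|\le|\mathsf B|\,|D^2u|\le C|X|^{2\eta+\alpha-\eta}=C|X|.
\]
The lower bound follows from $J_\omega(r)\ge\log\log(e/r)$. \qed

\end{document}
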